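# Local large deviations for marked random graphs with given degrees: the sharp first-moment condition, and edge condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a uniform simple graph with prescribed degrees and independent marks. Its empirical neighbourhood distribution is known to satisfy a large deviation principle (LDP) when the degrees are uniformly bounded. Suppose only that the degree distribution converges to a law other than $\delta_0$. We prove that the LDP holds if and only if the mean degree converges to the mean of the limit law and that mean is finite. The marks may lie in arbitrary Polish spaces, and the rate function is an explicit series of relative entropies. We also treat the case where a positive fraction of the edges condenses on hubs of degree $o(n)$.

## 1. Introduction

Let $G_n$ be uniform among the simple graphs on $n$ vertices with given degrees, with independent marks on its vertices and edges. Let $U(G_n)$ be the law of its marked component seen from a uniform vertex.

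### Previous results

- Bordenave and Caputo [BC] proved the LDP for $U(G_n)$ without marks.
- Baldasso, Pereira and Reis [BPR] proved it for finite mark spaces, building on [DA, BOPR]. Parallel work of Chen, Ramanan and Yasodharan is described in [RY].
- Ramanan and Yasodharan [RY] rewrote the rate function for finite marks as a sum of relative entropies; see [CLRY] for a recent application. They conjectured in [RY, §1.3] that this form persists for Polish marks, where the discretisation method of [BOPR] gives only a non-explicit rate function.
- Bordenave, Guionnet and Male [BGM] treated Euclidean marks. Their rate function is a limit of differences of relative entropies of balls.

For prescribed degrees, all these results assume that **the degrees are bounded by a constant**. This excludes Poisson and power-law degree distributions.

For unbounded degrees, Bollobás and Riordan [BR] proved under a first-moment condition that local statistics concentrate exponentially, and that the configuration model is simple with probability $e^{-o(n)}$. An LDP for a different object, the exploration process, is proved in [BBDW]. I know of no earlier LDP for $U(G_n)$ with unbounded prescribed degrees.

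### What is new

1. Boundedness of the degrees is replaced by convergence of the first moment, with no further condition on the maximum degree. This condition is **necessary and sufficient** (Theorem 1).
2. The marks lie in arbitrary Polish spaces, such as the path spaces that arise for interacting diffusions. The rate function is explicit and of the type conjectured in [RY].
3. When the first-moment condition fails because edges condense on hubs of degree $o(n)$, we study the graph with its hubs split into leaves. Its LDP is reduced to that of one real random variable, and is made explicit on both sides of the degree scale $\sqrt n$ (Theorem 2).

The proofs do not use the bounded-degree theorems, but they borrow several ideas. Counting pairings of half-edges coloured by subtrees comes from [BC, DA]; related counts appear in [Bo, BBS]. The shape of the rate function comes from [RY]. Switchings go back to McKay [M].

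There are two additional ingredients. One is a discretisation with a different resolution at each depth, which keeps every entropy finite under a first moment. The other is a switching inequality valid for arbitrary sets of pairings, which transfers lower bounds to simple graphs.

## 2. Results

### 2.1 The model

Fix the following data:

- a countable set $\mathbb T$ of *types* and a degree function $\ell:\mathbb T\to\mathbb Z_+$;
- a Polish space $\Theta$ with probability measures $\vartheta_t$, $t\in\mathbb T$;
- a Polish space $Y$ with a continuous involution $y\mapsto y^*$ and a $*$-invariant probability measure $\chi$.

In a *marked multigraph*, each vertex $v$ carries $x_v=(t_v,\theta_v)\in\mathbb T\times\Theta$ and has $d_v=\ell(t_v)$ half-edges. The half-edges are paired by an involution $\iota$ without fixed points. Each half-edge $e$ carries a mark $y(e)\in Y$, with $y(\iota e)=y(e)^*$. The model of [BPR] is the case where the type is the degree, $\vartheta_t$ does not depend on $t$, and $Y=\Xi^2$ with the swap involution and a product law.

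Let $\mathcal G_*$ be the space of connected rooted marked multigraphs up to isomorphism. The *$h$-ball* is the subgraph induced by the vertices within distance $h$ of the root $o$. The distance between two elements is the infimum, capped at $1$, of those $\varepsilon$ for which some isomorphism of the $\lfloor1/\varepsilon\rfloor$-balls preserves the root and the types and moves every mark by at most $\varepsilon$. This gives the usual Polish local topology. We equip $\mathcal P(\mathcal G_*)$ with the Lévy–Prokhorov metric $d_{LP}$. For a finite $G$, let $U(G)$ be the law of the component of a uniform vertex, rooted at that vertex.

For each $n$ we are given types $t_1,\dots,t_n$, depending on $n$, whose degrees are realised by some simple graph. The number of vertices may run along any sequence tending to infinity. Put
$$P_n=\frac1n\sum_v\delta_{t_v},\qquad N=\sum_vd_v,\qquad \Delta=\max_vd_v .$$
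The configuration model $C_n$ has a uniform pairing, independent vertex marks $\theta_v\sim\vartheta_{t_v}$, and independent edge marks with law $\chi$. The marked uniform simple graph $G_n$ is $C_n$ conditioned to be simple.

The first-moment condition is
$$P_n\to P\ \text{ in }\mathcal P(\mathbb T),\qquad \frac Nn\to d:=\sum_tP(t)\ell(t)\in(0,\infty).\tag{M}$$

### 2.2 The rate function

For a half-edge $e$ at a vertex $u$, define the *messages*
$$M_0(e)=y(e),\qquad M_h(e)=\Big(y(e),\,x_u,\,\{\!\{M_{h-1}(\iota f): f\text{ at }u,\ f\ne e\}\!\}\Big),$$
where $\{\!\{\cdot\}\!\}$ denotes a multiset. Messages take values in standard Borel spaces, and $M_h(e)$ determines $M_{h-1}(e)$. Put $E_h(e)=(M_h(e),M_h(\iota e))$.

A law on $\mathcal G_*$ is *unimodular* if $\mathbb E\sum_vF(G,o,v)=\mathbb E\sum_vF(G,v,o)$ for every Borel $F\ge0$. The unimodular laws form a closed set containing every $U(G)$ [AL]. Let $\mathcal A$ be the set of unimodular laws that are carried by trees and have root type distributed as $P$.

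Fix $\mu\in\mathcal A$. List the half-edges at the root in uniformly random order as $e_1,\dots,e_D$, and put
$$S_h=\big(x_o,M_h(\iota e_1),\dots,M_h(\iota e_D)\big).$$
The size-biased law $\vec\mu$ has a distinguished index $i$ and half-edge $e=e_i$. It is defined by
$$\vec{\mathbb E}F=\frac1d\,\mathbb E_\mu\sum_{i\le D}F(\cdot,i).$$
By unimodularity, $E_h(e)$ is an exchangeable pair under $\vec\mu$. For $h\ge1$, both $M_h(e_i)$ and $E_{h-1}(e_i)$ are functions of $(S_{h-1},i)$.

Write $\mathrm{KL}$ for relative entropy. Let $\nu_0$ be the law of a type $t\sim P$, a mark $\theta\sim\vartheta_t$, and $\ell(t)$ independent marks with law $\chi$. Set
$$A_0=\mathrm{KL}\big(\mathrm{Law}_\mu(S_0)\,\|\,\nu_0\big),\qquad B_0=\mathrm{KL}\big(\mathrm{Law}_{\vec\mu}(y(e))\,\|\,\chi\big).$$
For $h\ge1$, let $q_h$ be the conditional law of $M_h(\iota e)$ given $E_{h-1}(e)$ under $\vec\mu$, and set
$$A_h=\mathbb E_\mu\,\mathrm{KL}\Big(\mathrm{Law}\big((M_h(\iota e_i))_{i\le D}\mid S_{h-1}\big)\ \Big\|\ \bigotimes_{i\le D}q_h(\cdot\mid E_{h-1}(e_i))\Big).$$
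Let $B_h$ be the conditional mutual information of $M_h(e)$ and $M_h(\iota e)$ given $E_{h-1}(e)$, under $\vec\mu$.

We show in Section 5 that $dB_h\le A_h$. Put $I_h=A_h-\frac d2B_h$, with $I_h=\infty$ when $A_h=\infty$. Thus $A_h/2\le I_h\le A_h$. Define
$$I_P(\mu)=\sum_{h\ge0}I_h\quad\text{for }\mu\in\mathcal A,\qquad I_P(\mu)=\infty\quad\text{otherwise}.$$

**Theorem 1.** *Suppose that $P_n\to P$ in $\mathcal P(\mathbb T)$ and $P(\ell\ge1)>0$.*

*(a) If (M) holds, then $U(G_n)$ and $U(C_n)$ satisfy the LDP with speed $n$ and good rate function $I_P$. The only zero of $I_P$ is the unimodular Galton–Watson tree with independent marks, whose root type has law $P$ and whose other types have law $\ell(t)P(t)/d$.*

*(b) If (M) fails, then $U(G_n)$ does not satisfy an LDP with speed $n$, for any rate function.*

**Remarks.** When $h\geq1$ and $A_h<\infty$, the chain rule identifies $A_h-dB_h$ with the relative entropy $\hat A_h$ obtained by conditioning $q_h$ also on $M_h(e)$. So $I_h=\frac12(A_h+\hat A_h)$. This is the form found in [RY], except that our messages also record the degrees of their deepest vertices and the marks on the edges leaving those vertices.

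The other known formulas do not extend to this generality. If $\sum_t P(t)\ell(t)\log\ell(t)=\infty$, the entropy of the typical tree used in [BC, BPR] is $-\infty$. Next suppose $\sum_t P(t)\ell(t)^2=\infty$ and $\vartheta_t\equiv\vartheta$, and let $\mu$ be the Galton–Watson tree with vertex mark law $\vartheta'\neq\vartheta$. Then $I_P(\mu)=\mathrm{KL}(\vartheta'\|\vartheta)$, although every ball of radius at least $2$ has infinite relative entropy with respect to the typical ball.

### 2.3 Condensation

Now assume
$$P_n\to P,\qquad 0<d<\infty,\qquad N/n\to d+\gamma\ \text{ with }0<\gamma<\infty,\qquad \Delta=o(n).\tag{C}$$
Choose $K_n\to\infty$ so slowly that $K_n\Delta=o(n)$ and $n^{-1}\sum_vd_v1\{d_v\le K_n\}\to d$. Call $v$ a *hub* if $d_v>K_n$.

Let $G_n^\dagger$ be obtained from $G_n$ by splitting each hub $v$ into $d_v$ leaves. These leaves have a new type $\dagger$, with $\ell(\dagger)=1$, and a fixed vertex mark. Edge marks are kept. The split sequence has $(1+\gamma+o(1))n$ vertices and satisfies (M) with limit $P^\dagger=(P+\gamma\delta_\dagger)/(1+\gamma)$. Put $I^\dagger=(1+\gamma)I_{P^\dagger}$.

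Let $R_n$ be the number of edges of $G_n$ joining a hub to a non-hub, and put
$$z(\mu)=(1+\gamma)\,\mu(\text{the root has type $\dagger$ and its neighbour does not}).$$
With $\phi(u)=u\log u$, define for $0\le z\le\min(d,\gamma)$
$$\Psi_0(z)=\phi(z)+\tfrac12\phi(d-z)+\tfrac12\phi(\gamma-z)+\tfrac12\phi(d+\gamma)-\phi(d)-\phi(\gamma).$$

**Theorem 2.** *Assume (C). All LDPs below have speed $n$.*

*(a) $U(G_n^\dagger)$ satisfies an LDP if and only if $R_n/n$ does. If $R_n/n$ has rate function $\Psi$, then $U(G_n^\dagger)$ has the good rate function*
$$I^\dagger(\mu)-\Psi_0(z(\mu))+\Psi(z(\mu)),$$
*read as $\infty$ if $z(\mu)>\min(d,\gamma)$. Every subsequence has a further subsequence along which both LDPs hold.*

*(b) If $\Delta=o(\sqrt n)$, the LDP for $U(G_n^\dagger)$ holds with rate function $I^\dagger$.*

*(c) If there are $o(\sqrt n)$ hubs, it holds with rate function $I^\dagger(\mu)-\Psi_0(\gamma)$ when $z(\mu)=\gamma$, and $\infty$ otherwise.*

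For example, hubs of degree $n^\alpha$ fall under (b) for $0<\alpha<1/2$ and under (c) for $1/2<\alpha<1$. We do not compute $\Psi$ outside cases (b) and (c).

## 3. Preliminaries

Assume (M) in Sections 3–6. A sequence $\varepsilon_n\geq 0$ is *negligible* if $n^{-1}\log\varepsilon_n\to-\infty$. For a fixed $\mu$, write $\mathcal B_\delta$ for the event $d_{LP}(U,\mu)<\delta$.

By [DZ, Theorem 4.1.11 and Lemma 1.2.18], an exponentially tight sequence satisfies the LDP with good rate function $I$ as soon as, for every $\mu$,
$$\lim_{\delta\downarrow0}\liminf_n\frac1n\log\Pr(\mathcal B_\delta)=\lim_{\delta\downarrow0}\limsup_n\frac1n\log\Pr(\mathcal B_\delta)=-I(\mu).\tag{1}$$

To compare different pairings, sample an independent edge mark for every unordered pair of half-edges, and use only the marks of the pairs that are present. The marks are then independent of the pairing.

**Lemma 3.** *For all $h$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds for every $n$ and every pairing. If a vertex set $S$ has $|S|\le\delta n$, then the vertices within distance $h$ of $S$ number at most $\varepsilon n$ and carry at most $\varepsilon n$ half-edges.*

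*Consequently, for each $\varepsilon>0$ there is $\delta>0$ such that changing at most $\delta n$ pairs moves $U$ by at most $\varepsilon$.*

*Proof.* Condition (M) gives uniform integrability:
$$u(K):=\sup_n\frac1n\sum_vd_v1\{d_v>K\}\longrightarrow0\qquad(K\to\infty).$$
The set $S$ carries at most $K|S|+nu(K)$ half-edges, so it has at most that many neighbours. Iterating proves the first claim.

For the second, let $S$ be the set of endpoints of the changed pairs and take $h\ge1/\varepsilon$. A vertex at distance greater than $h$ from $S$ keeps its marked $h$-ball. ∎

**Lemma 4.** *Whatever the law of the pairing, $U$ is exponentially tight.*

*Proof.* Fix $L\ge1$. For $j\ge1$, let $\delta_j$ be given by Lemma 3 with $h=j$ and $\varepsilon=2^{-j}$. Choose a finite $F_j\subset\mathbb T$ with $\sup_nP_n(F_j^c)\le\delta_j/2$. Choose compact sets $\Theta_j$ and $Y_j=Y_j^*$ whose complements have probability at most $\beta_j$, under each $\vartheta_t$ with $t\in F_j$ and under $\chi$ respectively.

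Call a vertex *$j$-bad* if its type, its mark, or the mark of one of its half-edges lies outside these sets. If more than $\delta_jn$ vertices are $j$-bad, then at least $\delta_jn/4$ out of at most $n+N$ independent events occur, each of probability at most $\beta_j$. This has probability at most $2^{n+N}\beta_j^{\delta_jn/4}$, which is at most $e^{-(L+j)n}$ for small $\beta_j$.

Hence, with probability at least $1-e^{-Ln}$, the measure $U$ belongs to
$$\{\nu:\ \nu(\text{the $j$-ball contains a $j$-bad vertex})\le2^{-j}\text{ for all }j\}.$$
This set of laws is tight. Indeed, for each $J$, the graphs whose $j$-ball has no $j$-bad vertex for every $j\ge J$ form a relatively compact set. ∎

Write $\mathbb Q$ for the law of $C_n$ and $\mathbb P$ for that of $G_n$.

**Lemma 5.** *For all $h$ and $\varepsilon>0$, the $\mathbb Q$-probability that more than $\varepsilon n$ vertices have an $h$-ball that is not a tree is negligible.*

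*Proof.* Take $\delta$ from Lemma 3, and take $K$ such that at most $\delta n/3$ vertices have degree above $K$. Build the pairing one pair at a time, joining the first free half-edge to a uniform free partner.

Call a step *closing* if it creates a cycle of length at most $2h+1$ all of whose vertices have degree at most $K$. Loops and double edges count as cycles. At each step, at most $c(K,h)$ choices of partner are closing. Disregard the last $\lfloor\delta n/3\rfloor$ steps. For large $n$, the probability that more than $\delta n/3$ of the other steps are closing is at most
$$2^N\big(3c(K,h)/(\delta n)\big)^{\delta n/3},$$
which is negligible.

Outside this event, some set of at most $\delta n$ vertices meets every cycle of length at most $2h+1$. An $h$-ball that is not a tree contains such a cycle. Now apply Lemma 3. ∎

## 4. Counting at finite resolution

Fix $\mu\in\mathcal A$ throughout Sections 4 and 5.

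**Partitions.** Choose a countable base of open balls in $\Theta$ such that, $\mu$-almost surely, no mark of the tree lies on the boundary of any of them. This is possible because, for each centre, only countably many radii fail. The $k$-th partition of $\Theta$ is generated by the first $k$ balls. Do the same in $Y$, including also the images of the balls under $*$.

Write $[w]_k$ for the cell of a point $w$ in the $k$-th partition. Then $\operatorname{diam}[w]_k\to0$ for every $w$. Choose also finite sets $\mathbb T_k\uparrow\mathbb T$.

**Coarse messages.** Put $m_0^k(e)=[y(e)]_k$. For $e$ at $u$ and $j\ge1$, put
$$m_j^k(e)=\begin{cases}\big([y(e)]_k,\ t_u,\ [\theta_u]_k,\ \{\!\{m_{j-1}^k(\iota f):f\text{ at }u,\ f\ne e\}\!\}\big),&t_u\in\mathbb T_k,\\ \big([y(e)]_k,\ \star\big),&t_u\notin\mathbb T_k.\end{cases}$$
By induction on $j$, the message $m_j^k$ is a finite-valued function of $M_j$ and is determined by $m_j^{k+1}$. Moreover, the family $(m_j^k)_k$ separates the values of $M_j$. Hence $\sigma(m_j^k)\uparrow\sigma(M_j)$.

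**Schemes.** A *scheme of depth $h$* is a sequence $\kappa=(k_0\ge k_1\ge\dots\ge k_h)$. It gives each half-edge a *colour*
$$c(e)=\big(m_j^{k_j}(e),\,m_j^{k_j}(\iota e)\big)_{0\le j\le h}$$
in a finite set. Let $\bar c$ be $c$ with each pair swapped, so that $c(\iota e)=\overline{c(e)}$. Let $c^0$ denote the first entry of $c$, which is a cell of $Y$.

The *star* of a vertex $v$ consists of $t_v$, the cell $a_v=[\theta_v]_{k_0}$, and the ordered list of the colours of its half-edges. Because the $k_j$ are non-increasing, every star obeys the following recursion.

**(R)** We have $m_0^{k_0}(e)=m_0^{k_0}(\iota e)^*$. For $j\ge1$ and $e$ at $v$, the message $m_j^{k_j}(e)$ is a fixed function of $t_v$, $a_v$, $m_0^{k_0}(e)$ and the messages $m_{j-1}^{k_{j-1}}(\iota f)$ for $f\ne e$ at $v$.

For any $\nu\in\mathcal P(\mathcal G_*)$, let $p_\kappa(\nu)$ be the law of the root star, with the half-edges in uniformly random order. Put $p=p_\kappa(\mu)$. Let $s\sim p$, with type $t$ and vertex cell $a$. Let $\pi$ be the law of $c(e)$ under $\vec\mu$, so that $\pi(c)=\pi(\bar c)$. With $H$ denoting Shannon entropy, define
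$$J_\kappa=\frac d2H(\pi)-H(s\mid t)-\mathbb E\log\vartheta_t(a)-\frac d2\sum_c\pi(c)\log\chi(c^0).\tag{2}$$
The first two terms are finite, since there are finitely many colours and $d<\infty$. The last two, with their signs, lie in $[0,\infty]$.

**Proposition 6.** *With $\|\cdot\|$ denoting total variation distance,*
$$\lim_{\eta\downarrow0}\limsup_n\frac1n\log\mathbb Q(\|p_\kappa(U)-p\|\le\eta)\le-J_\kappa .$$
*Moreover, for every $\eta>0$,*
$$\liminf_n\frac1n\log\mathbb Q(\|p_\kappa(U)-p\|\le\eta)\ge-J_\kappa .$$

*Proof.* Fix an order of the half-edges at each vertex. Suppose colours are assigned to the half-edges, with $N_c$ of colour $c$. Call a pairing *compatible* if it always joins $c$ to $\bar c$.

If a compatible pairing exists, their number is $\prod N_c!\cdot\prod(N_c-1)!!$. The first product is over the classes $\{c,\bar c\}$ with $c\ne\bar c$, and the second is over the colours $c=\bar c$. Dividing by $(N-1)!!$ and using Stirling's formula gives
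$$\mathbb Q(\text{compatible})=\exp\Big(\frac12\sum_cN_c\log\frac{N_c}N+O(\log n)\Big).\tag{3}$$

*Upper bound.* In this part, $o(1)$ tends to $0$ when $n\to\infty$ and then $\eta\to0$. Consider an assignment $\sigma$ of a star of type $t_v$ to each vertex $v$, whose symmetrised empirical law is within $\eta$ of $p$. The probability that $\sigma$ is the list of true stars is at most
$$\mathbb Q(\text{compatible})\ \prod_v\vartheta_{t_v}(a_v)\prod_e\chi(c^0(e))^{1/2}.$$
By uniform integrability, $N_c/N=\pi(c)+o(1)$. So by (3), the first factor is at most $\exp(-n(\frac d2H(\pi)-o(1)))$.

All the weights are at most $1$. By Fatou's lemma, the upper exponential growth rate of their product, uniformly in $\sigma$, is therefore at most $\mathbb E\log\vartheta_t(a)+\frac d2\sum_c\pi(c)\log\chi(c^0)$.

It remains to show that there are at most $\exp(n(H(s\mid t)+o(1)))$ such assignments. Fix a finite $F\subset\operatorname{supp}P$. Each $t\in F$ admits finitely many stars, and symmetrising a law does not decrease its entropy. By the method of types, the vertices of type $t$ can be assigned stars in at most
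$$\exp\big(nP(t)H(p(\cdot\mid t))+n\,o(1)\big)$$
ways. The remaining vertices can be assigned stars in at most $\exp\big(C_\kappa\sum_{t_v\notin F}(1+d_v)\big)$ ways. By (M), this last exponent is an arbitrarily small multiple of $n$ when $F$ is large. This proves the upper bound.

*Lower bound.* Assume $J_\kappa<\infty$. Take a finite $F\subset\operatorname{supp}P$. In this part, $o(1)$ tends to $0$ when $n\to\infty$ and then $F\uparrow\operatorname{supp}P$.

For each star $s$ with $p(s)>0$ and type $t\in F$, fix a non-negative integer $n(s)=nP_n(t)p(s\mid t)+O(1)$, so that these integers sum to $nP_n(t)$ for each $t\in F$. Let $\Sigma$ be the set of assignments of stars to the vertices with types in $F$ that respect types and use each $s$ exactly $n(s)$ times. Then
$$|\Sigma|=\exp\big(n(H(s\mid t)+o(1))\big).\tag{4}$$

For $\sigma\in\Sigma$, the colour counts satisfy $N_c/N=\pi(c)+o(1)$. Let $N'_c$ be the largest even integer not exceeding $\min(N_c,N_{\bar c})$, and *select* $N_c'$ half-edges of colour $c$. Since $\pi(c)=\pi(\bar c)$, only $n\,o(1)$ of all the half-edges are unselected. Let $\mathcal E_\sigma$ be the event that:

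- each selected half-edge of colour $c$ is paired with a selected half-edge of colour $\bar c$, and has its mark in $c^0$;
- each vertex with type in $F$ has its mark in its assigned cell.

The two mark conditions at the ends of an edge coincide, by (R). Apply (3), treating the unselected half-edges as one extra colour equal to its own conjugate. Including the mark probabilities, we obtain
$$\mathbb Q(\mathcal E_\sigma)\ge\exp\big(-n(J_\kappa+H(s\mid t)+o(1))\big).\tag{5}$$

Call a vertex *spoiled* if its type is outside $F$ or it has an unselected half-edge. We claim that on $\mathcal E_\sigma$, at every vertex at distance greater than $j$ from the spoiled vertices, the true outgoing messages $m_j^{k_j}$ equal the assigned ones. For $j=0$ this is part of the definition of $\mathcal E_\sigma$. For the induction step, compatibility shows that the incoming messages of level $j-1$ are the assigned ones, and both the true star and the assigned star obey (R).

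So $\sigma$ gives the true star at every vertex at distance greater than $h+1$ from the spoiled vertices. By Lemma 3, the other vertices number $n\,o(1)$ and carry $n\,o(1)$ half-edges. This has two consequences.

First, $\|p_\kappa(U)-p\|=o(1)$ on $\mathcal E_\sigma$. Second, any one outcome lies in at most $e^{n\,o(1)}$ of the events $\mathcal E_\sigma$, because $\sigma$ is determined by the true stars, the small set where it differs from them, and its values on that set. Therefore, for large $F$ and $n$,
$$\mathbb Q(\|p_\kappa(U)-p\|\le\eta)\ge e^{-n\,o(1)}\sum_{\sigma\in\Sigma}\mathbb Q(\mathcal E_\sigma).$$
Now use (4) and (5). ∎

## 5. Identifying the entropy

**Proposition 7.** *We have $dB_j\le A_j$ for all $j$. For all $h$ and $k$, there is a sequence of schemes of depth $h$, with $k_h\ge k$, along which $J_\kappa\to\sum_{j\le h}I_j$.*

*Proof.* We use two standard facts about increasing sequences of $\sigma$-fields. The relative entropy of the restrictions of two laws increases to the relative entropy on the generated $\sigma$-field. The conditional entropy of a finite-valued variable decreases to its conditional entropy given the generated $\sigma$-field.

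Put
$$Z_j^k=(m_j^k(\iota e_i))_{i\le D},\qquad W_j^k=(m_j^k(e),m_j^k(\iota e)).$$
Write $\vec H$ for entropy under $\vec\mu$. Define $A_j^k$ and $B_j^k$ like $A_j$ and $B_j$, after pushing the level-$j$ messages forward to $m_j^k$. For $j=0$, also replace $\theta_o$ by $[\theta_o]_k$. The conditioning variables $S_{j-1}$ and $E_{j-1}$ are *not* coarsened. By the first fact and monotone convergence, $A_j^k\uparrow A_j$ and $B_j^k\uparrow B_j$.

*Step 1: levels $j\ge1$.* Let $g=\vec H(m_j^k(\iota e)\mid E_{j-1}(e))$. By exchangeability, $g$ also equals $\vec H(m_j^k(e)\mid E_{j-1}(e))$. The definition of $\vec\mu$ gives
$$A_j^k=dg-H(Z_j^k\mid S_{j-1}),\qquad B_j^k=2g-\vec H(W_j^k\mid E_{j-1}(e)).\tag{6}$$
All these entropies are finite, because $m_j^k$ is finite-valued and $d<\infty$.

The pair $(S_{j-1},i)$ determines $E_{j-1}(e)$ and $m_j^k(e)$. By subadditivity of entropy,
$$\begin{aligned}H(Z_j^k\mid S_{j-1})&\le d\,\vec H\big(m_j^k(\iota e)\mid S_{j-1},i\big)\\&\le d\,\vec H\big(m_j^k(\iota e)\mid E_{j-1}(e),m_j^k(e)\big)=d(g-B_j^k).\end{aligned}$$
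Thus $dB_j^k\le A_j^k$. Also, (6) gives
$$T_j^k:=A_j^k-\frac d2B_j^k=\frac d2\vec H(W_j^k\mid E_{j-1}(e))-H(Z_j^k\mid S_{j-1}).$$

*Step 2: level $0$.* Condition on the root type. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Averaging over the type and the index, convexity gives $dB_0^k\le A_0^k$. Expanding the definitions,
$$\begin{aligned}T_0^k:=A_0^k-\frac d2B_0^k={}&\frac d2\vec H(W_0^k)-H([\theta_o]_k,Z_0^k\mid t)\\&-\mathbb E\log\vartheta_t([\theta_o]_k)-\frac d2\vec{\mathbb E}\log\chi([y(e)]_k),\end{aligned}$$
where both sides are $\infty$ if $A_0^k=\infty$.

Letting $k\to\infty$ in Steps 1 and 2 proves $dB_j\le A_j$ for all $j$. It also proves that $T_j^k\to I_j$. If $A_j<\infty$, both terms of $T_j^k$ have finite limits. If $A_j=\infty$, then $T_j^k\ge A_j^k/2\to\infty$.

*Step 3: choosing the scheme.* Given $\kappa$, abbreviate $Z_j=Z_j^{k_j}$ and $W_j=W_j^{k_j}$. By (R), the root star and $(t,a,Z_0,\dots,Z_h)$ determine each other. The chain rule turns (2) into
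$$J_\kappa=T_0^{k_0}+\sum_{j=1}^hT_j(\kappa),$$
where
$$T_j(\kappa)=\frac d2\vec H(W_j\mid W_0,\dots,W_{j-1})-H(Z_j\mid t,a,Z_0,\dots,Z_{j-1}).$$
The first conditioning $\sigma$-field lies between $\sigma(W_{j-1})$ and $\sigma(E_{j-1}(e))$. The second lies between $\sigma(t,[\theta_o]_{k_{j-1}},Z_{j-1})$ and $\sigma(S_{j-1})$. As $k_{j-1}\to\infty$, each lower $\sigma$-field increases to the upper one. Hence, for fixed $k_j$,
$$T_j(\kappa)\to T_j^{k_j}\qquad\text{as }k_{j-1}\to\infty,$$
uniformly in $k_0\ge\dots\ge k_{j-2}\ge k_{j-1}$. For the entropy of $Z_j$, we apply the second standard fact conditionally on $t$, and then dominated convergence with a constant multiple of $\ell(t)$ as the bound.

Now choose $k_h\ge k$ large, then $k_{h-1}$ much larger, and so on down to $k_0$. For every $j\le h$, this places the $j$-th term of $J_\kappa$ in any prescribed neighbourhood of $I_j$ in $(-\infty,\infty]$. ∎

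## 6. Proof of Theorem 1(a) for the configuration model

By Lemma 4, it suffices to check (1) under $\mathbb Q$.

**Laws outside $\mathcal A$.** If $\mu$ is not unimodular, or its root type does not have law $P$, then $\mathcal B_\delta$ is empty for small $\delta$ and large $n$. If $\mu$ is not carried by trees, then for some $h$ it charges the open and closed set of graphs whose $h$-ball is not a tree. By Lemma 5, $\mathbb Q(\mathcal B_\delta)$ is then negligible for small $\delta$.

**Upper bound at $\mu\in\mathcal A$.** Up to order, the root star is locally constant at every graph that has no mark on the boundary of a cell. So $p_\kappa$ is continuous at $\mu$. This continuity holds in total variation, since the set of stars is countable. By Proposition 6, the upper limit in (1) is at most $-J_\kappa$ for every $\kappa$. By Proposition 7, it is at most $-\sum_{j\le h}I_j$ for every $h$, hence at most $-I_P(\mu)$.

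**Lower bound at $\mu\in\mathcal A$.** Assume $I_P(\mu)<\infty$. Fix $\delta>0$ and $h\ge1/\delta$. Call a tree *resolved* if all types in its $h$-ball lie in $\mathbb T_k$, and all marks in that ball lie in cells of the $k$-th partitions of diameter at most $\delta$. Choose $k$ so that $\mu(\text{resolved})\ge1-\delta$.

Let $\kappa$ have depth $h$ and $k_h\ge k$. Suppose that a resolved tree has the same root star as a graph whose $h$-ball is a tree. The messages $m_h^{k_h}$ then give an isomorphism between the two $h$-balls that preserves types and cells. So the two graphs are within distance $\delta$.

By coupling the root stars, it follows that $d_{LP}(U,\mu)\le3\delta$ whenever
$$\|p_\kappa(U)-p\|\le\delta\qquad\text{and}\qquad U(\text{the $h$-ball is not a tree})\le\delta .$$
Proposition 6 and Lemma 5 give $\liminf_n n^{-1}\log\mathbb Q(\mathcal B_{4\delta})\ge-J_\kappa$. Proposition 7 turns the right-hand side into $-\sum_{j\le h}I_j\ge-I_P(\mu)$. This proves (1).

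**The zero of $I_P$.** A law $\mu\in\mathcal A$ has $I_P(\mu)=0$ exactly when every $A_h$ vanishes. The marked unimodular Galton–Watson tree has this property, by the branching property.

Conversely, $A_0=0$ fixes the law of $S_0$. The law of $S_{h-1}$ fixes the $\vec\mu$-law of $(M_h(e),M_{h-1}(\iota e))$, and hence fixes $q_h$ by exchangeability. Then $A_h=0$ fixes the law of $S_h$. The laws of all the $S_h$ determine $\mu$, so the zero is unique. ∎

## 7. Passing to simple graphs

Under (M) the probability of simplicity may tend to $0$. Knowing that it is $e^{-o(n)}$ transfers upper bounds. For lower bounds we need many simple graphs near every rare event, which the next lemma provides. It applies to any degree sequence.

Let $\mathcal H$ be a set of vertices. Let $N^+$ and $N^-$ be the numbers of half-edges at $\mathcal H$ and outside $\mathcal H$. Let $K\ge1$ bound the degrees outside $\mathcal H$, and put $\lambda=4K\Delta$.

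Let $\tau$ be a set of disjoint pairs of half-edges at $\mathcal H$ that forms a simple graph. Let $\Omega(\tau)$ be the set of pairings whose pairs inside $\mathcal H$ are exactly $\tau$, and let $\Omega_0(\tau)$ consist of its simple members. For a set $\mathcal X$ of pairings, let $\mathcal X^{m}$ be the set of pairings that differ from some member of $\mathcal X$ in at most $m$ pairs.

**Lemma 8.** *Suppose $N^-\ge2\lambda>0$. Then $|\Omega(\tau)|\le e^{2\lambda}|\Omega_0(\tau)|$. Moreover, for all $\mathcal X\subset\Omega(\tau)$, $m\ge0$ and $w\ge1$,*
$$|\mathcal X|\le e^{2\lambda}\,|\mathcal X^m\cap\Omega_0(\tau)|+w^{-m/2}e^{\lambda(w+w^2)}\,|\Omega_0(\tau)|.$$

*Proof.* Define the *defect* of a pairing as $N/2$ minus the number of unordered pairs of distinct adjacent vertices. It vanishes exactly for simple pairings. Write $\Gamma(u)$ for the set consisting of $u$ and its neighbours.

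Let $\omega\in\Omega(\tau)$ have defect $j\ge1$. At least $j$ of its pairs are loops or belong to multiple edges, and none of these lies in $\tau$. Choose one such pair $\{e,f\}$, with $e$ at $u\notin\mathcal H$ and $f$ at $v$.

Next choose a half-edge $f'$ at a vertex $b\notin\mathcal H$, with partner $e'$ at a vertex $a$, such that $a\notin\Gamma(u)$ and $b\notin\Gamma(v)$. These two conditions exclude at most $(K+1)\Delta+(\Delta+1)K\le\lambda$ choices of $f'$. At least $N^-/2$ choices remain.

Replace $\{e,f\}$ and $\{e',f'\}$ by $\{e,e'\}$ and $\{f,f'\}$. All four pairs have an end outside $\mathcal H$, so the result $\omega'$ lies in $\Omega(\tau)$. The defect falls by $1$ or $2$. Indeed, two adjacencies are gained and at most one is lost, except when $u=v$ and $a=b$. In that case one is gained and none is lost.

The switching is determined by $(\omega',e,f)$, and $v\in\Gamma(u)$ still holds in $\omega'$. So each $\omega'$ arises from at most $N^-(K+1)\Delta\le N^-\lambda/2$ switchings. Consequently, if all members of a set $\mathcal Y\subset\Omega(\tau)$ have defect $j$, and $\mathcal Y'$ is the set of their images, then
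$$|\mathcal Y|\le\frac\lambda j\,|\mathcal Y'|.$$

Splitting $\mathcal Y'$ according to defect and using induction on $j$, we obtain $|\mathcal Y|\le c_j|\mathcal Y^{2j}\cap\Omega_0(\tau)|$, where
$$c_{-1}=0,\qquad c_0=1,\qquad jc_j=\lambda(c_{j-1}+c_{j-2}).$$
The generating function of this sequence is $\sum_jc_jw^j=e^{\lambda(w+w^2/2)}$.

Summing over all defects proves the first assertion. For the second, split $\mathcal X$ according to defect, and use $\sum_{j\le m/2}c_j\le e^{2\lambda}$ and $\sum_{j>m/2}c_j\le w^{-m/2}\sum_jc_jw^j$. ∎

Let $\mathbb P_\tau$ and $\mathbb Q_\tau$ be the laws obtained from a uniform member of $\Omega_0(\tau)$ and of $\Omega(\tau)$ respectively, with independent marks. Then $\mathbb P_\tau$ is $\mathbb P$ conditioned on the pairs inside $\mathcal H$ being $\tau$.

Suppose that $\lambda=o(n)$ and $\liminf N^-/n>0$. Suppose also that $U$ is computed from a graph whose degrees satisfy (M), which may be the original graph or the split graph. Condition on the marks, and apply Lemma 8 with $\mathcal X=\mathcal B_\delta\cap\Omega(\tau)$. By Lemma 3, taking $m$ to be a small multiple of $n$ ensures $\mathcal X^m\subset\mathcal B_{2\delta}$. Since $w$ is arbitrary, we obtain, uniformly in $\tau$,
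$$\mathbb P_\tau(\mathcal B_\delta)\le e^{o(n)}\mathbb Q_\tau(\mathcal B_\delta),\qquad \mathbb Q_\tau(\mathcal B_\delta)\le e^{o(n)}\mathbb P_\tau(\mathcal B_{2\delta})+\varepsilon_n,\tag{7}$$
with $\varepsilon_n$ negligible.

**Proof of Theorem 1(a) for $G_n$.** Uniform integrability gives $\Delta=o(n)$. Choose $K_n\to\infty$ with $K_n\Delta=o(n)$, and let $\mathcal H=\{v:d_v>K_n\}$. Then $N^+=o(n)$, and (7) applies.

Under each of $\mathbb Q$ and $\mathbb Q_\tau$, there are at least $(N^--N^+)/2$ pairs with both ends outside $\mathcal H$. Given their number, these pairs form a uniform partial pairing of the half-edges outside $\mathcal H$, by symmetry. Realise the two partial pairings as initial segments of one uniform sequence of disjoint pairs. This couples $\mathbb Q$ and $\mathbb Q_\tau$ so that the full pairings differ in at most $N^+=o(n)$ pairs.

By Lemma 3, the two empirical measures are then within $o(1)$ of each other, uniformly in $\tau$. Averaging (7) over $\tau$ gives
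$$\mathbb P(\mathcal B_\delta)\le e^{o(n)}\mathbb Q(\mathcal B_{2\delta}),\qquad\mathbb Q(\mathcal B_{\delta/2})\le e^{o(n)}\mathbb P(\mathcal B_{2\delta})+\varepsilon_n .$$
So (1) passes from $\mathbb Q$ to $\mathbb P$. Lemma 4 completes the proof. ∎

## 8. Necessity: proof of Theorem 1(b)

If (M) fails, the degrees are not uniformly integrable. We claim that along a subsequence there are $K_n\to\infty$ and $\beta>0$ such that the vertices of degree above $K_n$ carry at least $\beta N$ half-edges. If $N/n$ is bounded, this is just the failure of uniform integrability. Otherwise, take a subsequence with $N/n\to\infty$, and put $K_n=N/(2n)$ and $\beta=1/2$.

Call the vertices of degree above $K_n$ *large*. Fix $k\ge1$ with $P(\ell=k)>0$. Let $V_k$ be the set of vertices of degree $k$, and let $X(G)$ count those within distance $3$ of a large vertex.

In a simple graph $G$ with the given degrees, choose an oriented edge $(a,b)$ with $a$ large. Choose also an oriented edge $(u,v)$ with $u\in V_k$ at distance at least $4$ from all large vertices. There are at least $\beta N\cdot k(|V_k|-X(G))$ such choices. The four vertices are distinct, and neither $au$ nor $bv$ is an edge. So replacing $ab,uv$ by $au,bv$ gives a simple graph $G'$ with the same degrees.

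In $G'$ the vertex $u$ is adjacent to a large vertex. Hence each $G'$ arises in at most $kX(G')\cdot N$ ways. Summing over all graphs gives
$$\beta\,(|V_k|-\mathbb EX)\le\mathbb EX .$$
Since $X\le n$, there is $c>0$ such that $\mathbb P(X\ge cn)\ge c$ for all large $n$ in the subsequence.

For all large $n$ in the subsequence we also have $P_n\ne P$. Otherwise $P$ would have finite support and yet charge types of arbitrarily large degree. Discard the finitely many $n$ for which either of these two statements fails.

Let $O_K\subset\mathcal G_*$ be the open and closed set on which some vertex within distance $3$ of the root has degree above $K$. Define closed sets
$$\mathcal F_n=\{\nu:\ \text{the root type has law }P_n,\ \ \nu(O_{K_n})\ge c\},$$
and let $\mathcal F$ be their union over the subsequence. A limit of laws $\nu_i\in\mathcal F_{n_i}$ with $n_i\to\infty$ would give mass at least $c$ to every $O_K$. This is impossible, because $O_K\downarrow\emptyset$. Hence $\mathcal F$ is closed.

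Suppose an LDP held with rate function $I$. Along the subsequence, $\mathbb P(U\in\mathcal F)\ge c$, so the upper bound gives $\inf_{\mathcal F}I=0$. On the other hand, every $\nu\in\mathcal F$ has a root type law different from $P$. Some neighbourhood of $\nu$ therefore has probability $0$ for all large $n$, and the lower bound gives $I(\nu)=\infty$. This is a contradiction. ∎

## 9. Condensation: proof of Theorem 2

Let $\mathcal H$ be the set of hubs, so that $N^+/n\to\gamma$ and $N^-/n\to d$. In this section $U$ is the empirical measure of the split graph, and $R$ is the number of pairs joining a hub to a non-hub.

Splitting the hubs of $C_n$ gives exactly the configuration model of the split sequence. By Theorem 1, $U$ satisfies under $\mathbb Q$ the LDP with speed $n$ and rate function $I^\dagger$. Lemmas 3 and 4 apply to the split sequence, and (7) holds. The map $z(\cdot)$ is continuous, and $R/n-z(U)\to0$ uniformly.

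**The law of $R$ under $\mathbb Q$.** The possible values of $R$ are the integers $0\le r\le\min(N^+,N^-)$ with the parity of $N^+$. For these,
$$\mathbb Q(R=r)=\binom{N^+}r\binom{N^-}r\frac{r!\,(N^+-r-1)!!\,(N^--r-1)!!}{(N-1)!!}.$$
By Stirling's formula,
$$\frac1n\log\mathbb Q(R=r_n)\to-\Psi_0(z)\quad\text{for possible values with }r_n/n\to z.\tag{8}$$

**Conditioning on $R$.** Put $\mathbb Q_r=\mathbb Q(\,\cdot\mid R=r)$. The leaves of type $\dagger$ are exchangeable. So $U$ has the same law under $\mathbb Q_\tau$ as under $\mathbb Q_r$, where $r=N^+-2|\tau|$. Averaging (7) gives, uniformly over $r$ with $\mathbb P(R=r)>0$,
$$\begin{aligned}\mathbb P(\mathcal B_\delta\mid R=r)&\le e^{o(n)}\mathbb Q_r(\mathcal B_\delta),\\ \mathbb Q_r(\mathcal B_\delta)&\le e^{o(n)}\mathbb P(\mathcal B_{2\delta}\mid R=r)+\varepsilon_n.\end{aligned}\tag{9}$$

Suppose that $r$ and $r+2$ are both possible values. In a pairing with law $\mathbb Q_r$, choose uniformly one pair inside $\mathcal H$ and one pair outside $\mathcal H$. Rejoin their half-edges at random into two mixed pairs. The resulting law is invariant under the permutations that preserve the two classes of half-edges. These permutations act transitively on $\{R=r+2\}$, so the resulting law is $\mathbb Q_{r+2}$. Thus any $\mathbb Q_r$ and $\mathbb Q_{r'}$ can be coupled to differ in at most $|r-r'|$ pairs.

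**Proof of (a).** Assume that $R/n$ satisfies the LDP under $\mathbb P$ with rate function $\Psi$. We check (1) at a law $\mu$, writing $z=z(\mu)$. If $z>\min(d,\gamma)$, then $\mathcal B_\delta$ is empty for small $\delta$ and large $n$.

Otherwise, fix $\delta>0$ and let $\mathcal W$ be the event $|R/n-z|<\eta$. For small $\eta$, the coupling and Lemma 3 give
$$\mathbb Q_r(\mathcal B_\delta)\le\mathbb Q_{r'}(\mathcal B_{2\delta})$$
for all possible values $r,r'$ in this window. Choose $\delta'\in(0,\delta)$ such that $\mathcal B_{\delta'}\subset\mathcal W$ for large $n$. Combining these facts with (9) and summing over the window gives
$$\mathbb P(\mathcal B_{\delta'})\le e^{o(n)}\,\frac{\mathbb P(\mathcal W)}{\mathbb Q(\mathcal W)}\,\mathbb Q(\mathcal B_{2\delta}),\qquad \frac{\mathbb P(\mathcal W)}{\mathbb Q(\mathcal W)}\,\mathbb Q(\mathcal B_{\delta'})\le e^{o(n)}\mathbb P(\mathcal B_{4\delta})+\varepsilon_n .$$

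By (8), the exponential decay rate of $\mathbb Q(\mathcal W)$ tends to $\Psi_0(z)$ as $\eta\to0$. In the first inequality, use the large deviation upper bounds for $R/n$ under $\mathbb P$ and for $U$ under $\mathbb Q$. In the second, use the corresponding lower bounds. Let $\eta\to0$ and then $\delta\to0$. By lower semicontinuity of $\Psi$ and $I^\dagger$, both limits in (1) equal
$$-I^\dagger(\mu)+\Psi_0(z)-\Psi(z).$$
Together with Lemma 4, this proves the LDP for $U$.

Conversely, an LDP for $U$ has a good rate function, by Lemma 4. The contraction principle then gives an LDP for $z(U)$, and hence for $R/n$.

Finally, $R/n$ stays in a compact interval. So every subsequence has a further subsequence along which $R/n$ satisfies an LDP [DZ, Lemma 4.1.23].

**Proof of (b).** Apply (7) with $\mathcal H=\emptyset$ and $K=\Delta$, still computing $U$ from the split graph. Here $\lambda=4\Delta^2=o(n)$, $\mathbb P_\emptyset=\mathbb P$ and $\mathbb Q_\emptyset=\mathbb Q$. So (1) passes from $\mathbb Q$ to $\mathbb P$, with rate function $I^\dagger$.

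**Proof of (c).** A simple graph on $o(\sqrt n)$ hubs has $o(n)$ edges. Hence $R_n/n\to\gamma$ deterministically. Apply (a) with $\Psi(\gamma)=0$ and $\Psi=\infty$ elsewhere. ∎

## References

[AL] D. Aldous and R. Lyons, *Processes on unimodular random networks*, Electron. J. Probab. 12 (2007).

[BBDW] S. Bhamidi, A. Budhiraja, P. Dupuis and R. Wu, *Large deviation principle for the exploration process of the configuration model*, arXiv:1708.01832.

[BBS] Á. Backhausz, C. Bordenave and B. Szegedy, *Typicality and entropy of processes on infinite trees*, Ann. Inst. H. Poincaré Probab. Statist. 58 (2022).

[BC] C. Bordenave and P. Caputo, *Large deviations of empirical neighborhood distribution in sparse random graphs*, Probab. Theory Related Fields 163 (2015), 149–222.

[BGM] C. Bordenave, A. Guionnet and C. Male, *Large deviations for macroscopic observables of heavy-tailed matrices*, arXiv:2409.14027.

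[Bo] L. Bowen, *The ergodic theory of free group actions: entropy and the f-invariant*, Groups Geom. Dyn. 4 (2010).

[BOPR] R. Baldasso, R. I. Oliveira, A. Pereira and G. Reis, *Large deviations for marked sparse random graphs with applications to interacting diffusions*, arXiv:2204.08789.

[BPR] R. Baldasso, A. Pereira and G. Reis, *Marked random graphs with given degree sequence: large deviations on the local topology and applications*, arXiv:2401.00351.

[BR] B. Bollobás and O. Riordan, *An old approach to the giant component problem*, arXiv:1209.3691.

[CLRY] I-H. Chen, I. Lee, K. Ramanan and S. Yasodharan, *Gibbs conditioning, atypical consensus and splitting Gibbs measures on random regular graphs*, arXiv:2603.01322.

[DA] P. Delgosha and V. Anantharam, *A notion of entropy for stochastic processes on marked rooted graphs*, arXiv:1908.00964.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

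[M] B. D. McKay, *Asymptotics for symmetric 0-1 matrices with prescribed row sums*, Ars Combin. 19A (1985).

[RY] K. Ramanan and S. Yasodharan, *On the large deviation rate function for marked sparse random graphs*, arXiv:2312.16103.
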